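\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Exact posterior convergence rates for rescaled Gaussian process priors in random covariate design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regression with random covariates under a rescaled squared exponential Gaussian process prior. Pati, Bhattacharya and Cheng showed that the posterior attains the minimax rate $n^{-\alpha/(2\alpha+d)}$ in $L_1$, up to a power of $\log n$, if the smoothness $\alpha$ is known and exceeds $d/2$ and the covariate density is bounded above and below. We show that a slightly smaller rescaling attains this rate in $L_2$ with no logarithmic factor, for every $\alpha>0$ and every covariate distribution on the unit cube. For densities bounded above and below we prove matching lower bounds, and upper bounds in all $L_p$ norms including the supremum norm. For unknown $\alpha$ we show that the hierarchical prior of van der Vaart and van Zanten contracts in $L_2$ at exactly the rate $(\log n/n)^{\alpha/(2\alpha+d)}$. A design-dependent hyperprior removes this last logarithm. No posterior is truncated.
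\end{abstract}

\section{Introduction}

The squared exponential kernel is a common default in Gaussian process regression. Its sample paths are analytic, so it has to be rescaled before it can model functions of finite smoothness. \citet{vz07} showed that a deterministic rescaling gives a posterior convergence rate, in the sense of \citet{ggv}, within a logarithmic factor of the minimax rate $n^{-\alpha/(2\alpha+d)}$ of \citet{stone}. \citet{vz09} achieved this for all $\alpha$ at once by making the rescaling random. They conjectured that some logarithmic factor is necessary for their prior, and left its power open.

We consider the model
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\xi_i,\qquad \xi_i\sim N(0,1),\quad X_i\sim Q,\qquad i=1,\dots,n,
\end{equation}
where all the $X_i$ and $\xi_i$ are independent and $Q$ is a distribution on $[0,1]^d$. The regression results just mentioned measure error at the design points only. Prediction calls for an integrated norm, and the passage from one to the other is delicate because Gaussian sample paths are not uniformly bounded. \citet{vz11} made this passage under a smoothness condition on the prior. For the rescaled squared exponential prior, \citet{pbc} obtained the rate
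\begin{equation}\label{eq:pbc}
n^{-\alpha/(2\alpha+d)}(\log n)^{3(d+1)/4}
\end{equation}
in $L_1(Q)$, assuming that $\alpha>d/2$ is known and that $Q$ has a density bounded away from zero and infinity. They posed two problems: to treat $L_p$ norms with $p\neq1$, and to adapt to $\alpha$.

Later work has addressed these problems in part. \citet{yd} and \citet{tang} obtain integrated rates, with logarithmic losses, after truncating the posterior draws; see \citet{hs} for clipped kernel ridge regression. \citet{rosa} dispenses with truncation and with the condition $\alpha>d/2$ for Sobolev-type processes, random series and hierarchical processes on compact Dirichlet spaces, and lists squared exponential priors on Euclidean domains as a possible extension. \citet{ybp} give supremum norm rates for kernels with polynomially decaying eigenvalues and bounded eigenfunctions. \citet{hl} prove that Gaussian kernel ridge regression, which includes the posterior mean, has supremum norm risk at most of order $n^{-\alpha/(2\alpha+d)}(\log n)^{7d/4}$ for every known $\alpha>0$.

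In this article we determine the rate exactly, logarithms included, for both deterministic and random rescaling. The governing quantity is not the inverse bandwidth $a$ but $a\sqrt{\log n}$, which is the order of the highest frequency that the posterior resolves. Choosing $a$ with this in mind removes the logarithm from \eqref{eq:pbc}, in $L_2(Q)$, for all $\alpha>0$ and all $Q$. We also solve both problems of \citet{pbc}, and we confirm the conjecture of \citet{vz09} in the model \eqref{eq:model}.

\section{Posterior convergence in random design regression}

\subsection{Notations}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ and $\|\cdot\|_{p,Q}$ for the $L_p$ norms on $[0,1]^d$ under Lebesgue measure and $Q$, and $\|\cdot\|_\infty$ for the supremum over $[0,1]^d$. The corresponding distance to a set is $\dist_p$. The empirical norm is $\|g\|_n=\{n^{-1}\sum_i g(X_i)^2\}^{1/2}$. We call $Q$ \emph{regular} if it has a density $q$ with $0<q_-\le q\le q_+<\infty$.

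Let $\underline\alpha$ be the largest integer strictly below $\alpha$. The ball $C^\alpha(R)$ consists of the functions on $[0,1]^d$ whose derivatives of order at most $\underline\alpha$ are bounded by $R$, and whose derivatives of order $\underline\alpha$ are H\"older of exponent $\alpha-\underline\alpha$ with constant $R$. The data are $\Dn$, and $\E_{f_0}$ is the expectation under \eqref{eq:model} with $f=f_0$. We say that a posterior \emph{contracts at rate} $\epsilon_n$ in a norm $\|\cdot\|$ if, for every $M_n\to\infty$,
\[
\sup_{f_0\in C^\alpha(R)}\E_{f_0}\Pi(\|f-f_0\|>M_n\epsilon_n\mid\Dn)\to0 .
\]

Fix $0<\gamma<1/(d+1)$, as small as desired, and put
\[
\ell=\log n,\qquad I_n=[n^{\gamma},n^{(1-\gamma)/d}],\qquad N_a=a\sqrt\ell,\qquad
\epsilon_n(a)=N_a^{-\alpha}+(N_a^d/n)^{1/2}.
\]
Positive constants $c,C,C_1,\dots$ may depend on $d,\alpha,R,\gamma$, on $q_\pm$ when regularity is assumed, and on the hyperprior when there is one. All statements are for $n$ sufficiently large, depending on the same quantities.

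\paragraph{The prior and the posterior.}
Let $\Pi_a$ be the centered Gaussian process prior with covariance $k_a(x-y)=\exp(-a^2|x-y|^2)$. Our Fourier convention is $h(x)=\int e^{i\ip\lambda x}\hat h(\lambda)\,d\lambda$. Then $\hat k_a=\omega_a$ is the $N(0,2a^2I)$ density, and the reproducing kernel Hilbert space $\Hb^a$ of $k_a$ on $\R^d$ has norm $\|h\|_{\Hb^a}^2=\int|\hat h|^2/\omega_a$.

Write $Sh=(h(X_i))_{i\le n}$, $K_a=(k_a(X_i-X_j))_{i,j\le n}$ and $w(x)=(I+K_a)^{-1}Sk_a(\cdot-x)$. A draw from $\Pi_a(\cdot\mid\Dn)$ is $f=\hat f_a+Z$. Here $\hat f_a(x)=w(x)^TY$, and $Z$ is a centered Gaussian process with covariance
\[
u_x(y)=k_a(y-x)-\sum_i w_i(x)k_a(y-X_i).
\]
We have $u_x(X_i)=w_i(x)$. It follows that $u_x$ is the reproducing kernel of $\Hb^a$ for the inner product $\En(h,h')=\ip h{h'}_{\Hb^a}+\ip{Sh}{Sh'}$. Hence $Z$ can be expanded with independent standard normal coefficients in any $\En$-orthonormal basis, and the posterior variance $v_a(x)=u_x(x)$ satisfies
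\begin{equation}\label{eq:v}
|w(x)|^2\le v_a(x)=\sup\{h(x)^2:\En(h,h)\le1\}\le1 .
\end{equation}
We also use the ridge regression identity
\begin{equation}\label{eq:ridge}
y^T(I+K_a)^{-1}y=\min_{h\in\Hb^a}\{|y-Sh|^2+\|h\|_{\Hb^a}^2\},\qquad y\in\R^n .
\end{equation}
For $y=Y$ the minimizer is $\hat f_a$, so that $\|\hat f_a\|_{\Hb^a}\le|Y|$.

\paragraph{Piecewise polynomials.}
Let $m=\lceil20d\ell\rceil$, and let $J_a$ be the smallest power of two that is at least $\max(1,a/\sqrt\ell)$. Partition $[0,1]^d$ into cubic cells of side $1/J_a$. Let $V_a$ be the space of functions that are polynomials of degree less than $m$ in each variable on every cell. These spaces increase with $a$. Their dimension is
\[
D_a=(J_am)^d,\qquad\text{so that}\quad cN_a^d\le D_a\le CN_a^d\quad\text{for }a\ge\sqrt\ell .
\]
Finally, put $a^+=n^{1/d}\ell^{-4}$, and note that $I_n\subset[\sqrt\ell,a^+]$.

\subsection{Main results}

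\begin{theorem}\label{thm:main}
Let $\alpha,R>0$ and $a=a_n\in I_n$.
\begin{enumerate}
\item[(i)] For every distribution $Q$ on $[0,1]^d$, with $C$ independent of $Q$,
\[
\sup_{f_0\in C^\alpha(R)}\E_{f_0}\int\|f-f_0\|_{2,Q}^2\,\Pi_a(df\mid\Dn)\le C\epsilon_n(a)^2 .
\]
In particular, the posterior contracts at rate $\epsilon_n(a)$ in $L_p(Q)$ for $1\le p\le2$.
\item[(ii)] If $Q$ is regular and $2<p\le\infty$, the posterior contracts at rate $(\log n)^{d(1-2/p)}\epsilon_n(a)$ in the norm $\|\cdot\|_p$.
\item[(iii)] If $Q$ is regular, there are $c>0$ and $f_{0,n}\in C^\alpha(R)$ such that
\[
\E_{f_{0,n}}\Pi_a\big(\|f-f_{0,n}\|_{1,Q}\le c\,\epsilon_n(a)\mid\Dn\big)\to0 .
\]
With $(N_a^d/n)^{1/2}$ in place of $\epsilon_n(a)$, this holds for every sequence $f_{0,n}\in C^\alpha(R)$.
\end{enumerate}
\end{theorem}

Thus $\epsilon_n(a)$ is the exact rate in $L_p(Q)$ for $1\le p\le2$ and regular $Q$. Three choices of $a$ are of particular interest.

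\begin{corollary}\label{cor:main}
Let $\alpha>0$ and $1\le p\le2$. The following rates hold in $L_p(Q)$ for every $Q$, and cannot be improved if $Q$ is regular.
\begin{enumerate}
\item[(a)] For $a_n=n^{1/(2\alpha+d)}/\sqrt{\log n}$, the minimax rate $n^{-\alpha/(2\alpha+d)}$.
\item[(b)] For the scaling $a_n=n^{1/(2\alpha+d)}$ of \citet{pbc}, the rate $n^{-\alpha/(2\alpha+d)}(\log n)^{d/4}$.
\item[(c)] For $a_n=n^{1/(2\beta+d)}/\sqrt{\log n}$ with $\beta>0$, the rate $n^{-\min(\alpha,\beta)/(2\beta+d)}$.
\end{enumerate}
In case (a), for regular $Q$, the posterior also contracts at rate $n^{-\alpha/(2\alpha+d)}(\log n)^d$ in the supremum norm.
\end{corollary}

The rate in (b) is of smaller order than \eqref{eq:pbc}, so (b) contains the main theorem of \citet{pbc}.

When $\alpha$ is unknown, we draw an inverse bandwidth $A$ from a distribution $\Lambda$ on $(0,\infty)$ and then draw $f$ from $\Pi_A$. Assume that, for some $c_1,c_2>0$ and all large $t$,
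\begin{equation}\label{eq:hyper}
\Lambda(A>t)\le e^{-c_1t^d},\qquad \Lambda(t\le A\le2t)\ge e^{-c_2t^d(\log t)^{1+d/2}} .
\end{equation}
This holds when $A^d$ has a Gamma distribution, which is the prior of \citet{vz09}.

\begin{theorem}\label{thm:hier}
Let $Q$ be regular and let $\Lambda$ satisfy \eqref{eq:hyper}. For $\alpha,R>0$ put $\bar\epsilon_n=(\log n/n)^{\alpha/(2\alpha+d)}$. There are constants $M,c>0$ and functions $f_{0,n}\in C^\alpha(R)$ such that
\begin{align}
\sup_{f_0\in C^\alpha(R)}\E_{f_0}\Pi(\|f-f_0\|_{2,Q}>M\bar\epsilon_n\mid\Dn)&\to0,\label{eq:hup}\\
\E_{f_{0,n}}\Pi(\|f-f_{0,n}\|_{1,Q}\le c\,\bar\epsilon_n\mid\Dn)&\to0.\label{eq:hlow}
\end{align}
\end{theorem}

The logarithm in $\bar\epsilon_n$ comes from the determinant in the marginal likelihood, which charges an amount of order $\log n$ for each resolved frequency. A hyperprior can cancel this charge. On the grid $\mathcal A_n=\{2^j\sqrt\ell:j=0,1,\dots\}\cap(0,a^+]$, define
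\begin{equation}\label{eq:corrected}
\Lambda_n(\{a\})\propto\det(I+K_a)^{1/2}e^{-4D_a}.
\end{equation}
This prior depends on the covariates. It does not depend on the responses, on $\alpha$ or $R$, or on knowledge of $Q$.

\begin{theorem}\label{thm:corr}
Let $Q$ be regular. Under the hyperprior \eqref{eq:corrected}, the posterior contracts in $L_2(Q)$ at the rate $n^{-\alpha/(2\alpha+d)}$, for every $\alpha,R>0$.
\end{theorem}

\subsection{Contributions beyond literature}

To our knowledge, Corollary~\ref{cor:main}(a) and Theorem~\ref{thm:corr} are the first posterior rates free of logarithmic factors for the Euclidean squared exponential kernel over H\"older balls. Such rates are known for series priors whose eigenvalues are prescribed to decay exponentially in a given basis \citep{nsz}. We assume nothing about eigenvalues or eigenfunctions. The proof of Theorem~\ref{thm:main}(i) replaces test functions by a leave-one-out argument. That argument comes from the literature on ridge regression \citep{zhang,mr}, and we claim no novelty for it. The sharp rate comes from combining it with approximation bounds at the frequency $N_a$, which refine Lemmas 4.3 and 4.5 of \citet{vz09}.

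For the Gamma hyperprior, \citet{vz09} state the rate $\bar\epsilon_n\sqrt{\log n}$ in the empirical norm. Theorem~\ref{thm:hier} gives a faster rate, in the integrated norm and without truncation, and shows that it cannot be improved. The closest precedent is \citet{ckp}. They obtained the rate $\bar\epsilon_n$ for heat kernel priors on compact manifolds with a tailored hyperprior, and proved in the white noise model that a logarithm is unavoidable for those priors. The extra $\sqrt{\log n}$ in the resolved frequency is already visible in their work. The penalty $D_a$ in \eqref{eq:corrected} is of the kind used in model selection \citep{bm}.

In the supremum norm, we lower the exponent $7d/4$ of \citet{hl} to $5d/4$ for their bandwidth and to $d$ for ours, and our bound covers the whole posterior. Their theorem also treats derivatives and sub-Gaussian noise, which we do not. They too use polynomials on cells. Our additional tool is Lemma~\ref{lem:loc}, an exponential localization of the weights $w(x)$ that is valid for every design. It adapts the conjugation method of \citet{ct}. The use of matrix concentration to compare empirical and integrated norms follows \citet{cdl} and \citet{rosa}.

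\section{Auxiliary results}

We begin with a general risk bound, whose proof is in the Appendix.

\begin{theorem}\label{thm:loo}
Let $\Pi$ be a centered Gaussian prior on $C[0,1]^d$ with covariance $k$ and reproducing kernel Hilbert space $\Hb$, and suppose that $k(x,x)\le1$ for all $x$. Let $\tilde K$ be the kernel matrix of $n+1$ independent points from $Q$. For every $Q$ and every $f_0\in L_2(Q)$,
\[
\E_{f_0}\int\|f-f_0\|_{2,Q}^2\,\Pi(df\mid\Dn)\le
4\inf_{h\in\Hb}\Big\{\|h-f_0\|_{2,Q}^2+\frac{\|h\|_\Hb^2}{n+1}\Big\}+\frac{4\,\E\tr\{\tilde K(I+\tilde K)^{-1}\}}{n+1}.
\]
\end{theorem}

\subsection{Bounding the terms in Theorem~\ref{thm:loo} to prove Theorem~\ref{thm:main}(i)}

For $h\in\Hb^a$, let $T_ah\in V_a$ agree on each cell with the Taylor polynomial of $h$ of total degree $m-1$ at the center of that cell.

\begin{lemma}\label{lem:taylor}
For all $a>0$ and $h\in\Hb^a$, we have $\|h-T_ah\|_\infty\le n^{-10}\|h\|_{\Hb^a}$. The matrix $K$ of $k_a$ at any $n'\le n+1$ points of $[0,1]^d$ satisfies
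\[
\tr\{K(I+K)^{-1}\}\le D_a+1,\qquad \log\det(I+K)\le D_a\log(n+2)+1 .
\]
\end{lemma}

\begin{proof}
Let $z$ be the displacement of $x$ from the center of its cell, so that $2a|z|\le\sqrt{d\ell}$. Taylor's formula for $e^{i\ip\lambda z}$ and the Cauchy--Schwarz inequality give
\[
|h(x)-T_ah(x)|\le\int|\hat h(\lambda)|\frac{|\ip\lambda z|^m}{m!}\,d\lambda
\le\frac{\|h\|_{\Hb^a}}{m!}\Big\{\int\ip\lambda z^{2m}\omega_a(\lambda)\,d\lambda\Big\}^{1/2}.
\]
The last integral equals $(2a^2|z|^2)^m(2m-1)!!$, which is at most $(d\ell)^mm!$. The first claim follows from
\[
(d\ell)^{m/2}/\sqrt{m!}\le(ed\ell/m)^{m/2}\le e^{-m/2}\le n^{-10}.
\]

Let $S$ be evaluation at the $n'$ points, so that $K=SS^*$. On $\ker T_a$, which has codimension at most $D_a$ in $\Hb^a$, we have $|Sh|^2\le(n+1)n^{-20}\|h\|_{\Hb^a}^2$. By the min--max principle, the eigenvalues of $K$ after the first $D_a$ sum to at most $(n+1)^2n^{-20}\le1$. Every eigenvalue is at most $\tr K\le n+1$. Both matrix bounds follow.
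\end{proof}

\begin{lemma}\label{lem:approx}
For $a\in I_n$ and $f_0\in C^\alpha(R)$, there is a function $h=k_a\star g\in\Hb^a$ with
\[
\|h-f_0\|_\infty\le CN_a^{-\alpha},\qquad \sup_{\R^d}|g|\le Ca^d,\qquad \|h\|_{\Hb^a}^2\le Ca^d .
\]
\end{lemma}

\begin{proof}
By Whitney's theorem, extend $f_0$ to $\R^d$ with support in $[-1,2]^d$ and H\"older norm at most $CR$. Let $\psi$ be a real Schwartz function such that $\hat\psi$ is supported in the unit ball and equals $(2\pi)^{-d}$ near the origin. Put $F_t=t^d\psi(t\,\cdot)\star f_0$. All moments of $\psi$ of positive order vanish, so $\sup|F_t-f_0|\le Ct^{-\alpha}$. Take
\[
t_a=a\{1+(4\alpha/d)\log a\}^{1/2},\qquad h=F_{t_a},\qquad g=(a^2/\pi)^{d/2}e^{-\Delta/(4a^2)}h,
\]
where $\Delta$ is the Laplacian. Then $\hat h=(2\pi)^d\omega_a\hat g$, which means that $h=k_a\star g$. The first bound holds because $t_a\ge cN_a$.

If $\hat u$ is supported in the ball of radius $t$, Bernstein's inequality gives $\sup|\Delta u|\le dt^2\sup|u|$. Expanding the exponential, we get
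\[
\sup|e^{-\Delta/(4a^2)}u|\le e^{dt^2/(4a^2)}\sup|u| .
\]
Apply this first to $u=F_a$ with $t=a$. Apply it next to $u=F_{t_a}-F_a$ with $t=t_a$, in which case the factor is $e^{d/4}a^\alpha$ and $\sup|u|\le Ca^{-\alpha}$. Together these give $\sup|g|\le Ca^d$. Finally, $\|h\|_{\Hb^a}^2=\int gh\le\sup|g|\int|h|\le Ca^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By the two lemmas, the bound in Theorem~\ref{thm:loo} is at most $C(N_a^{-2\alpha}+a^d/n+D_a/n)\le C\epsilon_n(a)^2$. Contraction follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

From here on $Q$ is regular. Let $\Omega_n$ be the event that
\[
\tfrac12\|P\|_{2,Q}^2\le\|P\|_n^2\le\tfrac32\|P\|_{2,Q}^2\qquad\text{for all }P\in V_{a^+}.
\]

\begin{lemma}\label{lem:design}
The probability of $\Omega_n$ tends to one. On $\Omega_n$, for every bounded measurable $g$ and every $0<a\le a^+$,
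\begin{gather}
\|g\|_{2,Q}\le\sqrt2\,\|g\|_n+3\dist_\infty(g,V_{a^+}),\label{eq:compare}\\
\int v_a\,dQ\le CD_a/n,\qquad \|v_a\|_\infty\le C\ell^dD_a/n .\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi(x)$ be the vector of values at $x$ of an $L_2(Q)$-orthonormal basis of $V_a$, and put
\[
\kappa_a(x)=|\phi(x)|^2=\sup\{P(x)^2:P\in V_a,\ \|P\|_{2,Q}\le1\}.
\]
Then $\int\kappa_a\,dQ=D_a$. The squares of the first $m$ orthonormal Legendre polynomials on $[0,1]$ sum to at most $m^2$. Taking tensor products on each cell gives $\kappa_a\le J_a^dm^{2d}/q_-\le C\ell^dD_a$.

We use the matrix Chernoff inequality \citep[Theorem 1.1]{tropp} in the following form. If $M_i$ are independent positive semidefinite $D\times D$ matrices of norm at most $\rho$ and $\sum_i\E M_i=I$, then the spectrum of $\sum_iM_i$ lies in $[1/2,3/2]$ with probability at least $1-2De^{-1/(10\rho)}$. Take $a=a^+$ and $M_i=\phi(X_i)\phi(X_i)^T/n$. Then $\rho\le C\ell^{-5d/2}$ and $D\le n$, which proves the first claim.

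Inequality \eqref{eq:compare} follows by comparing $g$ with an element of $V_{a^+}$ and using the triangle inequality. For \eqref{eq:var}, let $\En(h,h)\le1$. Then $\|h\|_n\le n^{-1/2}$ and $\|h-T_ah\|_\infty\le n^{-10}$, so $\|T_ah\|_{2,Q}\le3n^{-1/2}$ on $\Omega_n$. By \eqref{eq:v}, $v_a(x)\le18\kappa_a(x)/n+2n^{-20}$.
\end{proof}

The next lemma is deterministic. It shows that the posterior mean at $x$ depends mainly on the observations within a distance of order $\sqrt\ell/a$. We write $|\cdot|_\infty$ for the maximum norm on $\R^d$.

\begin{lemma}\label{lem:loc}
Let $n\ge3$, $a>0$ and $r=\sqrt\ell/a$. For every design and every $x$,
\[
\sum_iw_i(x)^2e^{|X_i-x|_\infty/r}\le8d\,v_a(x),\qquad
\int_{\R^d}u_x(y)^2e^{|y-x|_\infty/r}\,dy\le Ca^{-d}v_a(x).
\]
\end{lemma}

\begin{proof}
Write $v=v_a(x)$ and $w=w(x)$. Testing \eqref{eq:v} on a multiple of $k_a(\cdot-x)$ shows that $v\ge1/(n+1)$. Fix $\eta\in\R^d$ with $|\eta|=1/(2r)$, and define
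\[
\tilde w_i=e^{\ip\eta{X_i-x}}w_i,\qquad \tilde u(y)=e^{\ip\eta{y-x}}u_x(y),\qquad \tilde\mu=\delta_x-\sum_i\tilde w_i\delta_{X_i}.
\]
Let $\tau=\eta/(2a^2)$ and $b=e^{a^2|\tau|^2}=e^{1/(16\ell)}\in[1,4/3]$. Completing the square gives $e^{\ip\eta z}k_a(z)=b\,k_a(z-\tau)$. Therefore
\begin{equation}\label{eq:shift}
\tilde u(y)=b\int k_a(y-z-\tau)\,\tilde\mu(dz).
\end{equation}
Put $\zeta(\lambda)=\int e^{-i\ip\lambda z}\tilde\mu(dz)$ and $\Phi=\int|\zeta|^2\omega_a$. Since $\tilde u(x)=v$ and $\tilde u(X_i)=\tilde w_i$, integrating \eqref{eq:shift} against $\tilde\mu$ yields
\[
v-|\tilde w|^2=b\int\cos\ip\lambda\tau\,|\zeta(\lambda)|^2\omega_a(\lambda)\,d\lambda .
\]
We have $\cos t\ge\frac12-\frac32\mathbf 1\{|t|>1\}$ and $|\zeta|^2\le(n+1)(1+|\tilde w|^2)$. Under $\omega_a$, the variable $\ip\lambda\tau$ is centered normal with variance $1/(8\ell)$, so its modulus exceeds one with probability at most $2n^{-4}$. Hence
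\[
v-|\tilde w|^2\ge\tfrac12\Phi-4n^{-4}(n+1)(1+|\tilde w|^2)\ge\tfrac12\Phi-v-\tfrac12|\tilde w|^2 ,
\]
where we used $4n^{-4}(n+1)\le1/(n+1)\le\min(v,1/2)$. Thus $|\tilde w|^2+\Phi\le4v$. By \eqref{eq:shift} and Plancherel's theorem,
\[
\int_{\R^d}\tilde u^2=(2\pi)^db^2\int|\zeta|^2\omega_a^2\le Ca^{-d}\Phi\le Ca^{-d}v .
\]
Sum these two bounds over the $2d$ vectors $\eta$ that are parallel to a coordinate axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Condition on a design in $\Omega_n$, and put $\sigma^2=C\ell^dN_a^d/n$, so that $\|v_a\|_\infty\le\sigma^2$. The cells of $V_a$ have side in $(r/2,r]$, and their indicators belong to $V_{a^+}$. Each cell therefore contains at most $Cnr^d$ design points, and so $\sum_ie^{-|X_i-x|_\infty/r}\le Cnr^d$. Lemma~\ref{lem:loc} and the Cauchy--Schwarz inequality give, for $x\in[0,1]^d$,
\[
\sum_i|w_i(x)|\le C\sigma(nr^d)^{1/2}\le C\ell^d,\qquad \int_{\R^d}|u_x|\le C\sigma(r/a)^{d/2}.
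\]

A posterior draw satisfies $f-f_0=U-B$, where $B(x)=f_0(x)-w(x)^TSf_0$ and $U(x)=w(x)^T\xi+Z(x)$. Take $h=k_a\star g$ from Lemma~\ref{lem:approx}. Since $h(x)-w(x)^TSh=\int gu_x$,
\[
|B(x)|\le\|f_0-h\|_\infty\Big(1+\sum_i|w_i(x)|\Big)+\sup|g|\int|u_x|
\le C\ell^dN_a^{-\alpha}+C\ell^{d/4}\sigma .
\]

The process $U$ is centered Gaussian with variance at most $2\sigma^2$. Moreover,
\[
|w(x)-w(y)|^2\le\En(u_x-u_y,u_x-u_y)=\E\{Z(x)-Z(y)\}^2\le2a^2|x-y|^2 ,
\]
because conditioning reduces the variance of a Gaussian increment. Thus $\E\{U(x)-U(y)\}^2\le4a^2|x-y|^2$. Dudley's entropy bound gives $\E\|U\|_\infty\le C\sigma\{\log(2+a/\sigma)\}^{1/2}\le C\sigma\sqrt\ell$.

Both $3d/4$ and $(d+1)/2$ are at most $d$. The conditional expectation of $\|f-f_0\|_\infty$ is therefore at most $C\ell^d\epsilon_n(a)$, and Markov's inequality settles the case $p=\infty$. For finite $p$, combine this with part (i) and the inequality $\|\cdot\|_p\le\|\cdot\|_2^{2/p}\|\cdot\|_\infty^{1-2/p}$.
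\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

The first lemma bounds the spread of the posterior from below. It also gives a determinant bound needed for Theorem~\ref{thm:hier}.

\begin{lemma}\label{lem:spread}
Let $a\in I_n$.
\begin{enumerate}
\item[(a)] For all data and all $f_0\in L_1$, $\ \Pi_a\big(\|f-f_0\|_1\le c(N_a^d/n)^{1/2}\mid\Dn\big)\le e^{-cN_a^d}$.
\item[(b)] On $\Omega_n$, $\ \log\det(I+K_a)\ge cN_a^d\ell$, simultaneously for all $a\in I_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the largest odd integer not exceeding $\pi^{-1}(2\gamma/d)^{1/2}N_a$, and let $s=\nu^d\ge cN_a^d$. For $\theta\in\R^s$, let $\varphi_\theta$ be the 1-periodic trigonometric polynomial of degree at most $(\nu-1)/2$ in each variable that has coefficients $\theta$ in the real tensor-product orthonormal basis. Let $\hat\chi$ be a smooth even probability density supported in the ball of radius $d^{-1/2}$. Then $\chi$ is a Schwartz function with $1/2\le\chi\le1$ on $[0,1]^d$.

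Put $h_\theta=\chi\varphi_\theta$. Its Fourier transform is supported in the ball of radius $\pi\sqrt d\,\nu$, and $\int_{\R^d}h_\theta^2\le C|\theta|^2$ by periodicity. Hence
\begin{equation}\label{eq:htheta}
\|h_\theta\|_{\Hb^a}^2\le Ca^de^{\pi^2d\nu^2/(4a^2)}|\theta|^2\le Cn^{1-\gamma/2}|\theta|^2 .
\end{equation}

(a) Let $\Sigma^{-1}$ be the matrix of the form $\theta\mapsto\En(h_\theta,h_\theta)$. The trigonometric basis functions are bounded by $2^{d/2}$, so \eqref{eq:htheta} gives $\tr\Sigma^{-1}\le Cns$. Therefore $\det\Sigma^{-1}\le(Cn)^s$. Expand $Z$ in an $\En$-orthonormal basis whose first $s$ elements span the $h_\theta$. This gives $Z=h_\Theta+Z'$, where $\Theta\sim N(0,\Sigma)$ is independent of $Z'$ and has density at most $(Cn)^{s/2}$. Given $Z'$, the values of $\Theta$ for which $\|f-f_0\|_1\le\delta$ lie in a translate of the set $W=\{\theta:\|\varphi_\theta\|_1\le4\delta\}$.

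We bound the volume of $W$ by a standard discretization. In one variable, Bernstein's inequality in $L_1$ gives
\[
\nu^{-1}\sum_{j=0}^{\nu-1}|\varphi(j/\nu)|\le\|\varphi\|_1+\nu^{-1}\|\varphi'\|_1\le(1+\pi)\|\varphi\|_1 .
\]
Apply this in each coordinate, and let $x_1,\dots,x_s$ be the product grid. The map $\theta\mapsto s^{-1/2}(\varphi_\theta(x_j))_j$ is orthogonal, and it sends $W$ into $\{y:\sum_j|y_j|\le C\delta\sqrt s\}$. So $W$ has volume at most $(2C\delta\sqrt s)^s/s!\le(C_1\delta/\sqrt s)^s$. The posterior probability that $\|f-f_0\|_1\le\delta$ is then at most $(C_2\delta\sqrt{n/s})^s$. Take $\delta=\sqrt{s/n}/(eC_2)$.

(b) We have $\|h_\theta\|_{2,Q}\ge c|\theta|$. By Lemma~\ref{lem:taylor} and \eqref{eq:htheta}, $\dist_\infty(h_\theta,V_{a^+})\le n^{-9}|\theta|$. Then \eqref{eq:compare} and \eqref{eq:htheta} give
\[
|Sh_\theta|^2\ge cn|\theta|^2\ge c'n^{\gamma/2}\|h_\theta\|_{\Hb^a}^2 .
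\]
By the min--max principle, $K_a=SS^*$ has at least $s$ eigenvalues of size at least $c'n^{\gamma/2}$.
\end{proof}

The second lemma exhibits a function that the posterior cannot resolve.

\begin{lemma}\label{lem:hard}
Let $b\ge\sqrt\ell$ satisfy $N_b^{-\alpha}\ge1/n$. There is $f_b^*\in C^\alpha(R)$ such that, whenever $0<a\le b$ and $|Y|\le n$,
\[
\Pi_a(\|f-f_b^*\|_1\le cN_b^{-\alpha}\mid\Dn)\le n^{-2}.
\]
\end{lemma}

\begin{proof}
Let $t=4\pi mJ_b\le CN_b$ and $f_b^*(x)=\frac R2t^{-\alpha}\sin(tx_1)$. This function lies in $C^\alpha(R)$. Let $P\in V_b$, and consider a segment that crosses a cell parallel to the first axis. On it, $f_b^*$ runs through $2m$ periods, while $P$ is a polynomial of degree less than $m$. So $P$ does not change sign on at least $m$ of these periods. On one half of each such period, $|f_b^*-P|\ge|f_b^*|$. It follows that
\[
\dist_1(f_b^*,V_b)\ge\tfrac14\|f_b^*\|_1\ge c_0N_b^{-\alpha}.
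\]

Posterior draws, on the other hand, lie very close to $V_a\subset V_b$. Lemma~\ref{lem:taylor} gives $\dist_\infty(\hat f_a,V_a)\le n^{-10}|Y|\le n^{-9}$. It also shows that each functional $h\mapsto(h-T_ah)(x)$ has norm at most $n^{-10}$ with respect to $\En$. For an $\En$-orthonormal basis $(e_j)$ we therefore have
\[
\E\dist_2(Z,V_a)^2=\sum_j\dist_2(e_j,V_a)^2\le\int_{[0,1]^d}\sum_j(e_j-T_ae_j)^2\le n^{-20}.
\]
Hence $\dist_1(f,V_b)\le2n^{-9}$ with posterior probability at least $1-n^{-2}$. The claim follows with $c=c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Note that $\|\cdot\|_{1,Q}\ge q_-\|\cdot\|_1$. Lemma~\ref{lem:spread}(a) gives the second assertion, and it gives the first when $N_a^{-\alpha}\le(N_a^d/n)^{1/2}$. Otherwise $N_a^{-\alpha}\ge n^{-1/2}$, and we take $f_{0,n}=f_a^*$ from Lemma~\ref{lem:hard}. The event $|Y|\le n$ has probability tending to one.
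\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

Each of the three sequences lies in $I_n$ if $\gamma$ is small. The corresponding values of $N_a$ are $n^{1/(2\alpha+d)}$, $n^{1/(2\alpha+d)}\sqrt\ell$ and $n^{1/(2\beta+d)}$. Substitute these into $\epsilon_n(a)$ and apply Theorem~\ref{thm:main}.\qed

\subsection{Proofs of Theorems~\ref{thm:hier} and~\ref{thm:corr}}

Define
\[
\Psi(a)=Y^T(I+K_a)^{-1}Y-|\xi|^2,\qquad F(a)=\log\det(I+K_a)+\Psi(a).
\]
Then $e^{-F(a)/2}$ is the ratio of the $N(0,I+K_a)$ and $N(Sf_0,I)$ densities at $Y$. The posterior distribution of $A$ is proportional to $e^{-F(a)/2}\Lambda(da)$, and given $A=a$ the posterior of $f$ is $\Pi_a(\cdot\mid\Dn)$.

\begin{lemma}\label{lem:ml}
Let $f_0\in C^\alpha(R)$ and let $a_0\in I_n$ be deterministic. There is an event $\Omega_n'\subset\Omega_n$, whose probability tends to one uniformly in $f_0$ and $a_0$, on which $|Y|\le n$ and
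\begin{align}
\Psi(a)&\le Cn\epsilon_n(a_0)^2&&\text{for all }a_0\le a\le2a_0,\label{eq:psiup}\\
\Psi(a)&\ge\tfrac n2\|\hat f_a-f_0\|_n^2-4D_a-1&&\text{for all }0<a\le a^+,\label{eq:psilow}\\
\|\hat f_a-f_0\|_{2,Q}&\le\sqrt2\,\|\hat f_a-f_0\|_n+C\epsilon_n(a_0)&&\text{for all }0<a\le a^+.\label{eq:transfer}
\end{align}
\end{lemma}

\begin{proof}
Let $h_0$ be the function from Lemma~\ref{lem:approx} at $a_0$, and put $z_0=S(f_0-h_0)$. Let $\Gamma_a$ be the orthogonal projection of $\R^n$ onto the span of $SV_a$ and $Sf_0$. Define $\Omega_n'$ as the part of $\Omega_n$ on which
\[
|\xi|^2\le2n,\qquad \ip\xi{z_0}\le\sqrt\ell\,|z_0|,\qquad |\Gamma_a\xi|^2\le2D_a\quad\text{for all }0<a\le a^+ .
\]
Given the design, $|\Gamma_a\xi|^2$ is chi-squared with at most $D_a+1$ degrees of freedom. It exceeds $2D_a$ with probability at most $C/D_a$, by Chebyshev's inequality. The distinct spaces $V_a$ have dimensions $(2^jm)^d$, so these probabilities sum to at most $Cm^{-d}\to0$. The other two conditions also hold with probability tending to one. On $\Omega_n'$ we have $|Y|\le(R+\sqrt2)\sqrt n\le n$.

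For $a_0\le a\le2a_0$ we have $\omega_a\ge2^{-d}\omega_{a_0}$, and so $\|h_0\|_{\Hb^a}^2\le Ca_0^d$. Taking $h=h_0$ in \eqref{eq:ridge} gives
\[
\Psi(a)\le|z_0|^2+2\ip\xi{z_0}+Ca_0^d\le2|z_0|^2+\ell+Ca_0^d\le Cn\epsilon_n(a_0)^2 .
\]

Next let $0<a\le a^+$ and $z=S(\hat f_a-f_0)$. By \eqref{eq:ridge}, $\Psi(a)\ge|z|^2-2\ip\xi z$. By Lemma~\ref{lem:taylor}, $|z-\Gamma_az|\le\sqrt n\,n^{-10}|Y|\le n^{-8}$. Hence
\[
2\ip\xi z\le2|\Gamma_a\xi|\,|z|+1\le\tfrac12|z|^2+4D_a+1,
\]
which proves \eqref{eq:psilow}. Finally,
\[
\dist_\infty(\hat f_a-f_0,V_{a^+})\le n^{-10}(|Y|+\|h_0\|_{\Hb^{a_0}})+\|h_0-f_0\|_\infty\le C\epsilon_n(a_0),
\]
so \eqref{eq:transfer} follows from \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Put
\[
a_0=(n/\ell)^{1/(2\alpha+d)}/\sqrt\ell,\qquad E_n=n\bar\epsilon_n^2=N_{a_0}^d\ell,\qquad a_1=(\ell E_n)^{1/d}.
\]
Then $\epsilon_n(a_0)\le2\bar\epsilon_n$ and $a_1/a_0\to\infty$. Choose $\gamma$, depending on $\alpha$ and $d$, so that $[a_0,a_1]\subset I_n$. All the bounds below are uniform over $f_0\in C^\alpha(R)$.

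\emph{We first locate the posterior of $A$.} On $\Omega_n'$, Lemma~\ref{lem:taylor} and \eqref{eq:psiup} give $F\le CE_n$ on $[a_0,2a_0]$. By \eqref{eq:hyper}, this interval has prior mass at least $e^{-c_2E_n}$. Therefore
\begin{equation}\label{eq:evidence}
\int e^{-F(a)/2}\Lambda(da)\ge e^{-C_1E_n}\qquad\text{on }\Omega_n'.
\end{equation}
Since $\E_{f_0}e^{-F(a)/2}=1$, it follows from \eqref{eq:evidence} and \eqref{eq:hyper} that
\[
\E_{f_0}\big[\mathbf 1_{\Omega_n'}\Pi(A>a_1\mid\Dn)\big]\le e^{C_1E_n}\Lambda(A>a_1)\le e^{(C_1-c_1\ell)E_n}\to0 .
\]
Also by \eqref{eq:evidence}, the set where $F>C_2E_n$, with $C_2=2C_1+2$, has posterior mass at most $e^{-E_n}$ on $\Omega_n'$. So the expected posterior mass of
\[
\mathcal S_n=\{0<a\le a_1:F(a)\le C_2E_n\}
\]
tends to one. On $\Omega_n'$, if $a\in\mathcal S_n$ and $a\ge a_0$, then Lemma~\ref{lem:spread}(b) and \eqref{eq:psilow} give
\[
cN_a^d\ell-CN_a^d\le F(a)\le C_2N_{a_0}^d\ell .
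\]
Thus $\mathcal S_n\subset(0,b]$ on $\Omega_n'$, where $b=C_3a_0$ and the constant $C_3\ge1$ does not depend on $f_0$.

\emph{We next prove \eqref{eq:hup}.} On $\Omega_n'$, every $a\in\mathcal S_n$ satisfies $\Psi(a)\le F(a)\le C_2E_n$ and $D_a\le D_b\le CE_n/\ell$. Then \eqref{eq:psilow} and \eqref{eq:transfer} give $\|\hat f_a-f_0\|_{2,Q}\le C_4\bar\epsilon_n$, and \eqref{eq:var} gives $\int v_a\,dQ\le C\bar\epsilon_n^2/\ell$. By Markov's inequality,
\[
\Pi_a\big(\|f-f_0\|_{2,Q}>(C_4+1)\bar\epsilon_n\mid\Dn\big)\le C/\ell\qquad\text{for all }a\in\mathcal S_n .
\]
Integrating over the posterior of $A$ proves \eqref{eq:hup}.

\emph{We finally prove \eqref{eq:hlow}.} Take $f_{0,n}=f_b^*$ from Lemma~\ref{lem:hard}, and note that $N_b^{-\alpha}=C_3^{-\alpha}\bar\epsilon_n\ge1/n$. The first step is uniform over $C^\alpha(R)$, so it shows that $\E_{f_{0,n}}\Pi(A>b\mid\Dn)\to0$. Lemma~\ref{lem:hard} applies to every $a\le b$, and \eqref{eq:hlow} follows.
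\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Under \eqref{eq:corrected} the determinants cancel. The posterior of $A$ on $\mathcal A_n$ is proportional to $e^{-\tilde F(a)/2}$, where $\tilde F(a)=\Psi(a)+8D_a$. Let $E_n=n^{d/(2\alpha+d)}$. Choose $a_0\in\mathcal A_n$ with $E_n^{1/d}\le N_{a_0}<2E_n^{1/d}$, and choose $\gamma$ so that $a_0\in I_n$. Then $n\epsilon_n(a_0)^2\le CE_n$.

On $\Omega_n'$, \eqref{eq:psiup} gives $\tilde F(a_0)\le C_1E_n$. The grid has at most $C\ell$ points, so the set where $\tilde F>(C_1+2)E_n$ has posterior mass at most $C\ell e^{-E_n}\to0$. At every other grid point, \eqref{eq:psilow} gives
\[
\tfrac n2\|\hat f_a-f_0\|_n^2+4D_a\le\tilde F(a)+1\le CE_n .
\]
For these $a$, by \eqref{eq:transfer} and \eqref{eq:var},
\[
\int\|f-f_0\|_{2,Q}^2\,\Pi_a(df\mid\Dn)=\|\hat f_a-f_0\|_{2,Q}^2+\int v_a\,dQ\le CE_n/n=Cn^{-2\alpha/(2\alpha+d)} .
\]
Markov's inequality completes the proof.
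\end{proof}

\section{Discussion}

For regular designs and $1\le p\le2$, the rates over H\"older balls are now known up to constants, both for polynomially growing deterministic rescalings and for the Gamma hyperprior. The Gamma hyperprior loses the factor $(\log n)^{\alpha/(2\alpha+d)}$. Theorem~\ref{thm:corr} shows that this loss is due to the way the bandwidth is selected, and that the kernel itself does not force it.

Several questions remain. We do not claim that the logarithmic factor in Theorem~\ref{thm:main}(ii) is sharp, and we have no adaptive result for $p>2$. The adaptive theorems assume a regular design, whereas Theorem~\ref{thm:main}(i) does not. The lower bound \eqref{eq:hlow} concerns the worst case over the H\"older ball, and individual functions may be recovered faster. Finally, the noise variance is taken as known throughout.

\appendix
\section*{Appendix}
\subsection*{Proof of Theorem~\ref{thm:loo}}

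The formulas \eqref{eq:v} and \eqref{eq:ridge} hold for any kernel with $k(x,x)\le1$. Let $X_{n+1}\sim Q$ be independent of the data. Let $w$ and $v$ be the weight vector and the posterior variance at $X_{n+1}$, computed from the first $n$ points, and put $B=f_0(X_{n+1})-w^TSf_0$. Integrating out the noise and the posterior draw shows that the risk equals $\E(B^2+|w|^2+v)$. By \eqref{eq:v}, this is at most $\E(B^2+2v)$.

Let $G=(I+\tilde K)^{-1}$ and $y=(f_0(X_i))_{i\le n+1}$. The Schur complement of the leading $n\times n$ block of $I+\tilde K$ is $1+v$. The last row of $G$ is therefore $(1+v)^{-1}(-w^T,1)$. Since $0\le v\le1$,
\[
B^2=(1+v)^2(Gy)_{n+1}^2\le4(Gy)_{n+1}^2,\qquad 2v\le\frac{4v}{1+v}=4(I-G)_{n+1,n+1}.
\]
The points $X_1,\dots,X_{n+1}$ are exchangeable, so the risk is at most
\[
\frac4{n+1}\,\E\big\{|Gy|^2+\tr(I-G)\big\}.
\]
Now $I-G=\tilde K(I+\tilde K)^{-1}$, and $|Gy|^2\le y^TGy$ because $0\preceq G\preceq I$. Applying \eqref{eq:ridge} with $n+1$ points gives, for every fixed $h\in\Hb$,
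\[
\E\,y^TGy\le(n+1)\|h-f_0\|_{2,Q}^2+\|h\|_\Hb^2 .
\]
Taking the infimum over $h$ proves the theorem.\qed

\begin{thebibliography}{99}
\small
\bibitem[Birg\'e and Massart(2001)]{bm}
Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 203--268.

\bibitem[Castillo et al.(2014)]{ckp}
Castillo, I., Kerkyacharian, G. and Picard, D. (2014). Thomas Bayes' walk on manifolds. \emph{Probab. Theory Related Fields} 158, 665--710.

\bibitem[Cohen et al.(2013)]{cdl}
Cohen, A., Davenport, M. A. and Leviatan, D. (2013). On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13, 819--834.

\bibitem[Combes and Thomas(1973)]{ct}
Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 251--270.

\bibitem[Ghosal et al.(2000)]{ggv}
Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.

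\bibitem[Hamm and Steinwart(2021)]{hs}
Hamm, T. and Steinwart, I. (2021). Adaptive learning rates for support vector machines working on data with low intrinsic dimension. \emph{Ann. Statist.} 49, 3153--3180.

\bibitem[Hou and Li(2026)]{hl}
Hou, Y. and Li, Y. (2026). Kernel ridge regression over H\"older classes: function and derivative losses. arXiv:2607.26065.

\bibitem[Mourtada and Rosasco(2022)]{mr}
Mourtada, J. and Rosasco, L. (2022). An elementary analysis of ridge regression with random design. arXiv:2203.08564.

\bibitem[Nieman et al.(2023)]{nsz}
Nieman, D., Szab\'o, B. and van Zanten, H. (2023). Uncertainty quantification for sparse spectral variational approximations in Gaussian process regression. \emph{Electron. J. Stat.} 17.

\bibitem[Pati et al.(2015)]{pbc}
Pati, D., Bhattacharya, A. and Cheng, G. (2015). Optimal Bayesian estimation in random covariate design with a rescaled Gaussian process prior. \emph{J. Mach. Learn. Res.} 16. arXiv:1411.7420.

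\bibitem[Rosa(2025)]{rosa}
Rosa, P. (2025). $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503.

\bibitem[Stone(1982)]{stone}
Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.

\bibitem[Tang et al.(2024)]{tang}
Tang, T., Wu, N., Cheng, X. and Dunson, D. (2024). Adaptive Bayesian regression on data with low intrinsic dimensionality. arXiv:2407.09286.

\bibitem[Tropp(2012)]{tropp}
Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

\bibitem[van der Vaart and van Zanten(2007)]{vz07}
van der Vaart, A. W. and van Zanten, J. H. (2007). Bayesian inference with rescaled Gaussian process priors. \emph{Electron. J. Stat.} 1, 433--448.

\bibitem[van der Vaart and van Zanten(2009)]{vz09}
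van der Vaart, A. W. and van Zanten, J. H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.} 37, 2655--2675.

\bibitem[van der Vaart and van Zanten(2011)]{vz11}
van der Vaart, A. W. and van Zanten, J. H. (2011). Information rates of nonparametric Gaussian process methods. \emph{J. Mach. Learn. Res.} 12, 2095--2119.

\bibitem[Yang et al.(2017)]{ybp}
Yang, Y., Bhattacharya, A. and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.

\bibitem[Yang and Dunson(2016)]{yd}
Yang, Y. and Dunson, D. B. (2016). Bayesian manifold regression. \emph{Ann. Statist.} 44, 876--905.

\bibitem[Zhang(2003)]{zhang}
Zhang, T. (2003). Leave-one-out bounds for kernel methods. \emph{Neural Comput.} 15, 1397--1437.
\end{thebibliography}

\end{document}
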